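\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Proj}{\mathbf{Proj}}
\newcommand{\Orth}{\mathbf{Orth}}
\newcommand{\Vect}{\mathbf{Vect}_{fn}}
\newcommand{\sVect}{\mathbf{sVect}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{A full representation theorem for partially traced categories}
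\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malherbe proved that every partially traced category embeds faithfully in a totally traced category, obtained by a free construction. We strengthen this to a full embedding in a category of matrices. Every small partially traced category is a full monoidal subcategory of a category of equivariant matrices over a commutative quantale, cut out by an orthogonality. The trace is the sum of the diagonal entries, and it is defined exactly when this sum respects the orthogonality. In particular, every small partially traced category embeds faithfully in the idempotent completion of a category of weighted relations. We show that the infinite index sets, the idempotents and the equivariance are all necessary.

We also answer Malherbe's question about a natural totally traced category containing the finite dimensional vector spaces with $\oplus$. We classify all partial traces on this category, and obtain each of them from super vector spaces or from spans.
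\end{abstract}

\section{Introduction}

A trace, in the sense of Joyal, Street and Verity~\cite{JSV}, is an abstract feedback operation on a symmetric monoidal category. In many examples feedback is given by a formula that makes sense only for some morphisms. Haghverdi and Scott~\cite{HS} axiomatized this situation in their work on the Geometry of Interaction, under the name of partially traced categories. Malherbe's representation theorem \cite[\S5.7]{M}, published with Scott and Selinger in~\cite{MSS}, says that each such category embeds faithfully in a totally traced one. Bagnol~\cite{Bagnol} later gave a shorter proof, and Slavnov~\cite{Slavnov} proved an analogue for $*$-autonomous Mix-categories.

In all of this work the ambient category is built by adjoining formal loops and taking a quotient. The theorem therefore gives no formula for the trace, and no intrinsic description of the morphisms that come from the original category. Malherbe \cite[Ch.~9]{M} asks for natural ambient categories, and points out that he knows none even for finite dimensional vector spaces with the direct sum.

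Our first objective is a representation that supplies both the formula and the description. A familiar way to build a model of linear logic is to take matrices over a semiring with infinite sums~\cite{LMMP}, and to keep those matrices that respect an orthogonality between vectors and covectors~\cite{HySch}. Probabilistic coherence spaces~\cite{DE} arise in this way. Such a model is partially traced, because the diagonal sum of an admissible matrix may or may not be admissible. Theorem~\ref{thm:main} says that a mild extension of this recipe produces \emph{all} small partially traced categories, as \emph{full} monoidal subcategories. The extension consists in splitting idempotents and requiring equivariance under one automorphism of the scalars. Forgetting the orthogonality recovers Malherbe's theorem, now with a category of matrices as the target. The proof uses neither paracategories nor the Int construction. One would like the same theorem for the unextended recipe, but Section~\ref{sec:sharp} shows that this is false.

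The scalars in our construction are generated by the expressions $f^j_i$ of Penrose's abstract index notation~\cite{Penrose}, whose connection with traced categories was made precise by Kissinger~\cite{Kissinger}. In that notation contraction is a formal operation. We turn it into an actual sum over infinitely many indices. Making objects projective by enlarging the scalars is an idea from Deligne's construction of fibre functors~\cite{Deligne}, although here no condition on dimensions is needed. Vanishing~II ensures that nothing collapses, as it does in Bagnol's proof.

Our second objective is to treat Malherbe's example using classical categories only. Hoshino~\cite{Hoshino} asked which partial traces exist on vector spaces, and proved that the kernel-image trace of \cite{M,MSS} is the largest one. In Section~\ref{sec:vect} we list all partial traces in the finite dimensional case, and give a compact closed category inducing each of them.

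\section{Some background}

We write $x\simeq y$ if $x$ and $y$ are both undefined, or both defined and equal. We write $x\sqsubseteq y$ if, whenever $x$ is defined, $y$ is defined and equal to it. Structural isomorphisms of monoidal categories and functors are suppressed.

\begin{definition}[\cite{HS}]
A \emph{partially traced category} is a symmetric monoidal category $\cC$ with partial functions $\Tr^U:\cC(A\ot U,B\ot U)\rightharpoonup\cC(A,B)$ subject to the following axioms.
\begin{description}
\item[Naturality:] $h\,\Tr^U(f)\,g\sqsubseteq\Tr^U((h\ot1)f(g\ot1))$.
\item[Dinaturality:] $\Tr^U((1\ot g)f)\simeq\Tr^{U'}(f(1\ot g))$ for $f:A\ot U\to B\ot U'$ and $g:U'\to U$.
\item[Vanishing I:] $\Tr^I(f)=f$.
\item[Vanishing II:] if $\Tr^V(f)$ is defined, then $\Tr^{U\ot V}(f)\simeq\Tr^U(\Tr^V(f))$.
\item[Superposing:] $g\ot\Tr^U(f)\sqsubseteq\Tr^U(g\ot f)$.
\item[Yanking:] $\Tr^U(\sigma_{U,U})=1_U$.
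\end{description}
\end{definition}

When $g$ and $h$ are invertible, naturality holds with $\simeq$, as one sees by applying it to their inverses. By dinaturality, conjugating $f$ by an isomorphism of $U$ affects neither the existence nor the value of its trace.

\begin{proposition}[{\cite[\S4.3]{M}}]\label{prop:induced}
Let $G:\cC\to\cD$ be a faithful strong symmetric monoidal functor, with $\cD$ partially traced. Put $\Tr^U(f)=g$ if $\Tr^{GU}(Gf)$ is defined and equals $Gg$, and leave $\Tr^U(f)$ undefined if there is no such $g$. This is a partial trace on $\cC$.
\end{proposition}

We say that $G$ \emph{induces} this partial trace. If $G$ is full and $\cD$ is totally traced, the induced trace is total. So the target of a full representation theorem must itself be only partially traced.

A \emph{commutative quantale} is a complete lattice $Q$ with a commutative monoid structure that distributes over all joins. We regard joins as sums, and the least element as $0$.

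\section{Categories of matrices}\label{sec:matrices}

This section describes the targets of the representation.

\begin{definition}
A \emph{base} is a triple $(Q,\varphi,M)$, where $Q$ is a commutative quantale, $\varphi$ is an automorphism of $Q$, and $M$ is a multiplicative submonoid with $\varphi(M)=M$.
\end{definition}

Let $\Proj(Q)$ be the idempotent completion of the category of countable sets and $Q$-valued matrices. An object is a pair $V=(X,e)$, where $e$ is an idempotent $X\times X$ matrix. A morphism $(X,e)\to(Y,e')$ is a matrix $h=(h^y_x)$ with $e'he=h$. Composition is the matrix product and $\ot$ is the Kronecker product. This category is compact closed, with $V^*=(X,e^{\mathsf T})$, and its trace is
\begin{equation}\label{eq:trace}
\Tr(h)^y_x=\bigvee_z h^{yz}_{xz}.
\end{equation}
The category $\Proj(Q,\varphi)$ is defined in the same way, except that each index set carries a permutation, written $x\mapsto x+1$, and all matrices, including the idempotents, must be \emph{equivariant}:
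\[
\varphi(h^y_x)=h^{y+1}_{x+1}.
\]
Products of index sets carry the diagonal permutation. This category is again compact closed, with trace~\eqref{eq:trace}.

A \emph{vector} of $(X,e)$ is a column $v$ with $ev=v$, and a \emph{covector} is a row $w$ with $we=w$. These need not be equivariant. We write $w\perp v$ if $\bigvee_x w_xv^x\in M$. For a set $S$ of vectors, $S^\perp$ is the set of covectors orthogonal to all of them, and dually. A set $P$ is \emph{closed} if $P=P^\pp$.

\begin{definition}
An object of $\Orth(Q,\varphi,M)$ is a pair $(V,P)$, where $V$ is an object of $\Proj(Q,\varphi)$ and $P$ is a closed set of vectors of $V$. A morphism $(V,P)\to(V',P')$ is a morphism $h:V\to V'$ of $\Proj(Q,\varphi)$ with $h(P)\subseteq P'$. We put
\[
(V,P)\ot(V',P')=(V\ot V',(P\ot P')^\pp),\qquad (V,P)^*=(V^*,P^\perp),
\]
where $P\ot P'=\{v\ot v':v\in P,\ v'\in P'\}$.
\end{definition}

This is an equivariant form of the tight category of a focused orthogonality~\cite{HySch}. We recall the standard argument for its monoidal structure.

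\begin{lemma}\label{lem:multi}
Let $h:V_1\ot\dots\ot V_n\to W$ be a morphism of $\Proj(Q)$, let $S_t$ be a set of vectors of $V_t$, and let $P$ be a closed set of vectors of $W$. If $h(S_1\ot\dots\ot S_n)\subseteq P$, then $h(S_1^\pp\ot\dots\ot S_n^\pp)\subseteq P$.
\end{lemma}
\begin{proof}
Fix $w\in P^\perp$ and $v_t\in S_t$ for $t>1$. The map $v\mapsto wh(v\ot v_2\ot\dots\ot v_n)$ is given by a covector in $S_1^\perp$, so it sends $S_1^\pp$ into $M$. Hence we may replace $S_1$ by $S_1^\pp$. Repeat this for the other factors.
\end{proof}

In particular,
\begin{equation}\label{eq:tensor}
(S^\pp\ot T^\pp)^\pp=(S\ot T)^\pp.
\end{equation}

\begin{proposition}\label{prop:orth}
$\Orth(Q,\varphi,M)$ is a $*$-autonomous category, and its forgetful functor to $\Proj(Q,\varphi)$ is faithful and strict symmetric monoidal. It is therefore partially traced: a morphism $h:(V,P)\ot U\to(V',P')\ot U$ has a trace exactly when the matrix~\eqref{eq:trace} maps $P$ into $P'$.
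\end{proposition}
\begin{proof}
On the unit object of $\Proj(Q,\varphi)$ we have $\{1\}^\perp=M=M^\perp$, because $M$ is a submonoid. We equip this object with $M=\{1\}^\pp$. By Lemma~\ref{lem:multi} and~\eqref{eq:tensor}, whether a matrix out of an iterated tensor product is a morphism can be tested on elementary tensors, using $1$ for each unit factor. So $\ot$ is functorial, and the structural isomorphisms of $\Proj(Q,\varphi)$ and their inverses are morphisms.

Transposition makes $(-)^*$ an involutive duality. Morphisms $(V,P)\ot(V',P')\to(V'',P'')^*$ are the equivariant covectors of $V\ot V'\ot V''$ that send $P\ot P'\ot P''$ into $M$. So are the morphisms $(V,P)\to((V',P')\ot(V'',P''))^*$. This gives the $*$-autonomous structure. The last assertion is Proposition~\ref{prop:induced}.
\end{proof}

\section{The quantale of a partially traced category}\label{sec:quantale}

We now associate a base to a small partially traced category $\cC$. First replace $\cC$ by the equivalent strict category whose objects are finite words in the objects of $\cC$, with the induced partial trace. Thus $\ot$ is concatenation on objects, and $I$ is the empty word. We write $|A|$ for the length of $A$, and we call its letters \emph{colours}. Concatenation of tuples is denoted by juxtaposition.

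\subsection{Formal entries}

\begin{definition}
A \emph{symbol} is a triple $(f,j,i)$ with $f:A\to B$, $j\in\Z^{|B|}$ and $i\in\Z^{|A|}$. Its input and output \emph{legs} are the positions in $A$ and in $B$. Each leg has a colour and an integer \emph{index}. Two symbols are equivalent if one is obtained from the other by reordering the input legs and reordering the output legs, while composing $f$ with the corresponding symmetries. The class of $(f,j,i)$ is called a \emph{formal entry} and is written $f^j_i$.
\end{definition}

The set $E$ of formal entries is a commutative monoid under
\begin{equation}\label{eq:product}
f^j_i\cdot g^l_k=(f\ot g)^{jl}_{ik}.
\end{equation}
Commutativity is the naturality of the symmetry. A formal entry determines its multiset of upper indices and its multiset of lower indices. If $f,g:A\to B$ and neither $i$ nor $j$ has a repetition, then $f^j_i=g^j_i$ implies $f=g$.

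A \emph{matching} $\mu$ of a symbol $t$ is a set of disjoint pairs, each consisting of an output leg and an input leg of the same colour and index. Reorder the legs so that $t=(f,jk,ik)$ with $f:A\ot U\to B\ot U$, and so that $\mu$ pairs the two copies of $U$ position by position. Then put
\[
t/\mu\simeq(\Tr^Uf)^j_i.
\]
Neither the existence nor the value of $t/\mu$ depends on the reordering. For the unmatched legs this is naturality, and for the matched pairs it is dinaturality. Vanishing~II takes the following form:
\begin{equation}\label{eq:vanishing}
\text{if $\mu\subseteq\nu$ and $t/\mu$ is defined, then}\quad t/\nu\simeq(t/\mu)/(\nu\setminus\mu).
\end{equation}

For $m,n\in E$, write $m\le n$ if $n=t/\mu$ for some matching $\mu$ of a symbol $t$ representing $m$. Matchings can be transported along reorderings, so any fixed representative $t$ may be used. The relation $\le$ is reflexive by Vanishing~I and transitive by~\eqref{eq:vanishing}. It is antisymmetric because a nonempty matching removes legs. By superposing, $m\le n$ implies $pm\le pn$.

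\begin{lemma}\label{lem:fresh}
Let $f:A\ot U\to B\ot U$ and $f^{jk}_{ik}\le n$. Suppose that the integers in $k$ are distinct, and do not occur in $i$, in $j$, or among the indices of $n$.
\begin{itemize}
\item[(a)] If $\Tr^Uf$ is defined, then $(\Tr^Uf)^j_i\le n$.
\item[(b)] If $i$ and $j$ have no integer in common, then $\Tr^Uf$ is defined.
\end{itemize}
\end{lemma}
\begin{proof}
Write $n=t/\nu$ with $t=(f,jk,ik)$, and let $\mu$ be the matching of the two copies of $U$. Each integer in $k$ is carried by exactly one output leg and one input leg of $t$, and is absent from $n$. Hence $\mu\subseteq\nu$, and (a) follows from~\eqref{eq:vanishing}. In case (b) no other legs can be matched, so $\nu=\mu$.
\end{proof}

\subsection{Saturated sets}

\begin{definition}
A set $K\subseteq\Z^r$ is \emph{large} if, for each finite $S\subseteq\Z$, it contains a tuple of distinct integers outside $S$. A set $q\subseteq E$ is \emph{saturated} if it is downward closed and satisfies the following rule:
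\[
\text{if $\Tr^Uf$ is defined and $\{k\in\Z^{|U|}:f^{jk}_{ik}\in q\}$ is large, then $(\Tr^Uf)^j_i\in q$.}
\]
\end{definition}

Note that $\Z^r$ is large, and that if a finite union is large then so is one of its members. Intersections of saturated sets are saturated. We write $\cl(S)$ for the least saturated set containing $S$, and $Q$ for the complete lattice of saturated sets.

\begin{proposition}\label{prop:quantale}
With the product $q\cdot q'=\cl\{mm':m\in q,\ m'\in q'\}$, the lattice $Q$ is a commutative quantale. The map $m\mapsto\{m':m'\le m\}$ is a monoid homomorphism and an order embedding $E\to Q$.
\end{proposition}
\begin{proof}
Let $q$ be saturated and $p=g^b_a\in E$. Then $\{m:pm\in q\}$ is saturated. It is downward closed because multiplication is monotone. It satisfies the rule because $p\cdot f^{jk}_{ik}=(g\ot f)^{bjk}_{aik}$ and $g\ot\Tr^Uf\sqsubseteq\Tr^U(g\ot f)$. Applying this once in each variable gives $\cl(S)\cl(T)\subseteq\cl(ST)$ for the elementwise product of subsets. Thus $\cl$ is a nucleus on the powerset of $E$. As usual~\cite{Rosenthal}, it follows that $Q$ is a commutative quantale, and that $\cl$ preserves products, the unit and joins.

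It remains to show that $\cl\{n\}=\{m:m\le n\}$, that is, that the latter set satisfies the rule. Given a large set of tuples $k$ with $f^{jk}_{ik}\le n$, one of them satisfies the hypothesis of Lemma~\ref{lem:fresh}. Part (a) of that lemma concludes the proof.
\end{proof}

We identify $E$ with its image $M\subseteq Q$. Adding $1$ to every index is an automorphism of the ordered monoid $E$, and it preserves saturation. So it induces an automorphism $\varphi$ of $Q$, and $(Q,\varphi,M)$ is a base. By the definition of saturation, if $\Tr^Uf$ is defined and $K\subseteq\Z^{|U|}$ is large, then
\begin{equation}\label{eq:sum}
\bigvee_{k\in K}f^{jk}_{ik}=(\Tr^Uf)^j_i\qquad\text{in }Q.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $f:A\to B\ot U$ and $g:U\ot C\to D$, and let $K\subseteq\Z^{|U|}$ be large. Then
\[
\bigvee_{k\in K}f^{bk}_a\,g^d_{kc}=\bigl((1_B\ot g)(f\ot1_C)\bigr)^{bd}_{ac}.
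\]
\end{lemma}
\begin{proof}
Let $s$ be the symmetry of $B\ot U\ot C\ot U$ that exchanges the two copies of $U$. Yanking, superposing and naturality give $\Tr^Us=1$. Put
\[
p=(1_B\ot g\ot1_U)\,s\,(f\ot1_C\ot1_U).
\]
By naturality, $\Tr^Up=(1_B\ot g)(f\ot1_C)$. Since $p$ is $f\ot g$ with its legs reordered, $f^{bk}_ag^d_{kc}=p^{bdk}_{ack}$. Now apply~\eqref{eq:sum}.
\end{proof}

\section{The representation theorem}\label{sec:rep}

We keep the notation of Section~\ref{sec:quantale}. For $f:A\to B$, let $[f]$ be the matrix with entries $f^j_i$. Put $e_A=[1_A]$ and $V_A=(\Z^{|A|},e_A)$, where the permutation of $\Z^{|A|}$ adds $1$ to each coordinate.

\begin{lemma}\label{lem:functor}
The assignment $A\mapsto V_A$, $f\mapsto[f]$ is a faithful strong symmetric monoidal functor $\cC\to\Proj(Q,\varphi)$. If $\Tr^Uf$ is defined, then $\Tr[f]=[\Tr^Uf]$. Conversely, if all entries of $\Tr[f]$ lie in $M$, then $\Tr^Uf$ is defined.
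\end{lemma}
\begin{proof}
Lemma~\ref{lem:contract} gives $[g][f]=[gf]$, and equivariance holds by the definition of $\varphi$. The object $V_I$ is the unit. Under the identification $\Z^m\times\Z^n=\Z^{m+n}$, equation~\eqref{eq:product} says that $[f\ot g]=[f]\ot[g]$. Reordering legs gives $(\sigma_{A,B})^{lj}_{ik}=(e_A)^j_i(e_B)^l_k$, so $[\sigma_{A,B}]$ is the symmetry of $V_A\ot V_B$. An entry of $[f]$ with distinct indices determines $f$, so the functor is faithful.

The formula for traces is~\eqref{eq:sum}. For the converse, take $i$ and $j$ with no integer in common, and let $n=\Tr[f]^j_i\in M$. Then $f^{jk}_{ik}\le n$ for every $k$, and Lemma~\ref{lem:fresh}(b) applies.
\end{proof}

To obtain fullness we must recognize the matrices $[f]$. Call a matrix $h$, with columns indexed by $\Z^{|A|}$ and rows by $\Z^{|B|}$, \emph{definable} if there are a morphism $g:A'\ot A\to B'\ot B$ and tuples $a,b$ such that
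\[
h^j_i=g^{bj}_{ai}\qquad\text{for all }i,j.
\]
By Lemma~\ref{lem:contract} and reordering of legs, a definable matrix satisfies $e_Bhe_A=h$, and a product of definable matrices is definable.

\begin{lemma}\label{lem:determined}
A morphism $h:V_A\to V_B$ of $\Proj(Q)$ is determined by its entries $h^j_i$ for $ji$ in any large set $L\subseteq\Z^{|B|+|A|}$.
\end{lemma}
\begin{proof}
We claim that
\[
h^l_k=\bigvee_{ji\in L}(e_B)^l_j\,h^j_i\,(e_A)^i_k .
\]
On the right, substitute $h^j_i=\bigvee_{j',i'}(e_B)^j_{j'}h^{j'}_{i'}(e_A)^{i'}_i$. By Lemma~\ref{lem:contract}, the coefficient of $h^{j'}_{i'}$ becomes
\[
\bigvee_{ji\in L}(e_{B\ot A})^{li'}_{ji}\,(e_{B\ot A})^{ji}_{j'k}=(e_{B\ot A})^{li'}_{j'k}=(e_B)^l_{j'}(e_A)^{i'}_k .
\]
So the right-hand side equals $(e_Bhe_A)^l_k=h^l_k$.
\end{proof}

\begin{lemma}\label{lem:definable}
A morphism $h:V_A\to V_B$ of $\Proj(Q)$ whose entries all lie in $M$ is definable.
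\end{lemma}
\begin{proof}
Fix $i_0$ and $j_0$. Since $h=e_Bhe_A$, we have
\[
(e_B)^j_{j_0}\,h^{j_0}_{i_0}\,(e_A)^{i_0}_i\le h^j_i\qquad\text{for all }i,j.
\]
The middle factor is a formal entry, so the left-hand side is a definable matrix, say $g^{bj}_{ai}$ with $g:A'\ot A\to B'\ot B$. As $h^j_i$ is also a formal entry, it equals $(g,bj,ai)/\mu$ for some matching $\mu$.

Consider the large set of those $ji$ whose integers are distinct and do not occur in $a$ or $b$. For these, $\mu$ involves only legs of $A'$ and $B'$. There are finitely many such matchings, so a single $\mu$ serves for all $ji$ in a large set $L$. Tracing out this $\mu$ gives a morphism $g'$ and tuples $a',b'$, independent of $i$ and $j$, such that $h^j_i=(g')^{b'j}_{a'i}$ for $ji\in L$. By Lemma~\ref{lem:determined} this equation holds for all $i$ and $j$.
\end{proof}

Let $P_A$ be the set of vectors of $V_A$ whose entries all lie in $M$, and let $C_A$ be the set of columns of $e_A$.

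\begin{lemma}\label{lem:closed}
We have $P_A=C_A^\pp$. A morphism $h:V_A\to V_B$ of $\Proj(Q)$ maps $P_A$ into $P_B$ if and only if all its entries lie in $M$.
\end{lemma}
\begin{proof}
Let $P'_A$ be the set of covectors with entries in $M$, and let $R_A\subseteq P'_A$ be the set of rows of $e_A$. Pairing a covector with the $i$th column of $e_A$ returns its $i$th entry. Hence $C_A^\perp=P'_A$, and dually $R_A^\perp=P_A$.

Vectors are morphisms $V_I\to V_A$ of $\Proj(Q)$, and covectors are morphisms $V_A\to V_I$. By Lemma~\ref{lem:definable}, the members of $P_A$ and $P'_A$ are definable, so their pairings lie in $M$. Therefore
\[
P_A\subseteq(P'_A)^\perp\subseteq R_A^\perp=P_A,
\]
and $P_A=(P'_A)^\perp=C_A^\pp$. By Lemma~\ref{lem:multi}, $h(P_A)\subseteq P_B$ if and only if $h(C_A)\subseteq P_B$. Finally, $h(C_A)$ is the set of columns of $h$.
\end{proof}

\begin{theorem}\label{thm:main}
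For every small partially traced category $\cC$ there are a base $(Q,\varphi,M)$ and a full and faithful strong symmetric monoidal functor
\[
F:\cC\longrightarrow\Orth(Q,\varphi,M)
\]
such that $F(\Tr^Uf)\simeq\Tr^{FU}(Ff)$ for all $f:A\ot U\to B\ot U$.
\end{theorem}
\begin{proof}
Put $FA=(V_A,P_A)$ and $Ff=[f]$. By Lemmas~\ref{lem:functor} and~\ref{lem:closed} this is a faithful functor. We have $P_I=M$. Since $C_A\ot C_B=C_{A\ot B}$, equation~\eqref{eq:tensor} gives $(P_A\ot P_B)^\pp=P_{A\ot B}$. So $F$ is strong symmetric monoidal.

To prove fullness, let $h:FA\to FB$ be a morphism. By Lemmas~\ref{lem:closed} and~\ref{lem:definable}, $h^j_i=g^{bj}_{ai}$ for some $g:A'\ot A\to B'\ot B$. Equivariance says that
\[
g^{(b+1)(j+1)}_{(a+1)(i+1)}=g^{b(j+1)}_{a(i+1)}.
\]
Comparing indices, we find that the finite multisets underlying $a$ and $b$ are invariant under adding $1$. They are therefore empty. So $A'=B'=I$ and $h=[g]$.

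By Proposition~\ref{prop:orth} and Lemma~\ref{lem:closed}, $Ff$ has a trace exactly when all entries of $\Tr[f]$ lie in $M$. By Lemma~\ref{lem:functor} this happens exactly when $\Tr^Uf$ is defined, and then the values agree.
\end{proof}

Together with Propositions~\ref{prop:induced} and~\ref{prop:orth}, this characterizes the small partially traced categories, up to equivalence, as the small full monoidal subcategories of the categories $\Orth(Q,\varphi,M)$. Forgetting the orthogonality and the equivariance in the construction, Lemma~\ref{lem:functor} gives the following sharpening of the theorem of \cite{M,MSS}.

\begin{corollary}\label{cor:proj}
Every partial trace on a small symmetric monoidal category is induced by a faithful strong symmetric monoidal functor to the compact closed category $\Proj(Q)$, for some commutative quantale $Q$. In particular, every small traced or compact closed category admits such a functor.
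\end{corollary}

\begin{remark}
Suppose that $\cC$ is dagger symmetric monoidal and that $\Tr(f^\dagger)\simeq\Tr(f)^\dagger$. Then $f^j_i\mapsto(f^\dagger)^i_j$ is an involution of the ordered monoid $E$ that preserves saturation. It extends to an involution of $Q$, with respect to which $[f^\dagger]$ is the conjugate transpose of $[f]$.
\end{remark}

\section{Limits of the representation}\label{sec:sharp}

The usual orthogonality models have neither idempotents nor a group action. We show that neither can be omitted, and that finite matrices do not suffice. For the first result we allow any \emph{complete} commutative semiring $S$, that is, one with infinite sums over which multiplication distributes. Quantales and $[0,\infty]$ are examples, and $\Proj(S)$ is defined as before.

Let $\mathcal L$ consist of the tensor powers of an odd line $L$ in real super vector spaces, with only the morphisms $\pm1$. It is totally traced, with $\sigma_{L,L}=-1$ and $\Tr^L(1_L)=-1$.

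\begin{proposition}\label{prop:superline}
Let $G:\mathcal L\to\Proj(S)$ be a faithful strong symmetric monoidal functor that preserves the trace, and let $GL=(X,e)$. Then $X$ is infinite and no diagonal entry of $e$ is invertible. In particular, $e$ is not an identity matrix. If $S$ is a quantale, its unit is a join of strictly smaller elements.
\end{proposition}
\begin{proof}
Let $s\in S$ be the image of the scalar $-1$, so that $s^2=1$ and $s\ne1$. Put $p_x=e^x_x$. The identity and the symmetry of $GL\ot GL$ both have the entry $p_x^2$ in position $((x,x),(x,x))$. The two equations in $\mathcal L$ therefore give
\[
p_x^2=s\,p_x^2,\qquad\sum_xp_x=s.
\]
If some $p_x$ were invertible, then $s=1$. Suppose that $X$ has $n<\infty$ elements. Every term in the expansion of $s^{n+1}=(\sum_xp_x)^{n+1}$ has a repeated factor, and so is fixed by multiplication by $s$. Again $s=1$. Finally, $1=\sum_xsp_x$, and no term of this sum equals $1$.
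\end{proof}

The last assertion rules out the Boolean quantale, and also the powerset of any commutative monoid, as scalars in Corollary~\ref{cor:proj}.

\begin{proposition}
Theorem~\ref{thm:main} becomes false if $\varphi$ and the permutations of the index sets are required to be identities.
\end{proposition}
\begin{proof}
Let $\cC$ be the category of finite sets and bijections, with disjoint union as tensor. It is traced by following paths and discarding closed loops. Suppose that $F$ is as in the theorem and that equivariance is vacuous. Let $(V,P)$ be the image of a singleton. By Lemma~\ref{lem:multi}, every $v\in P$ is a morphism from the unit to $(V,P)$. There is no bijection from the empty set to a singleton, so fullness forces $P=\emptyset$.

The zero matrix is then an endomorphism of $(V,P)$, and by fullness it is the identity. Hence the symmetry and the identity of $V\ot V$ are both zero. This contradicts faithfulness.
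\end{proof}

\section{Partial traces on finite dimensional vector spaces}\label{sec:vect}

The quantale in Theorem~\ref{thm:main} is built from $\cC$. For the example in Malherbe's question we can use classical categories instead. Let $\Bbbk$ be a field, and let $\Vect$ be the category of finite dimensional $\Bbbk$-vector spaces with tensor $\oplus$. We treat its morphisms as matrices. For
\[
f=\mat{a&b\\c&d}:A\oplus U\to B\oplus U,
\]
put
\[
\delta(f)=\det(1-d),\qquad r(f)=\dim\ker(1-d),\qquad R(f)=\{(x,ax+bu):u=cx+du\}.
\]
If $\delta(f)\ne0$, the linear relation $R(f)$ is the graph of the Schur complement $f_*=a+b(1-d)^{-1}c$.

\begin{definition}
For a subgroup $H\le\Bbbk^\times$, let $\Tr_H(f)=f_*$ if $\delta(f)\in H$. For an integer $m\ge1$, let $\Tr_{(m)}(f)=g$ if $R(f)$ is the graph of a linear map $g$ and $m$ divides $r(f)$. In all other cases these operations are undefined.
\end{definition}

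Thus $\Tr_{\Bbbk^\times}$ is the trace of Haghverdi and Scott, and $\Tr_{(1)}$ is the kernel-image trace. We show that these operations are all the partial traces on $\Vect$. The fact that any partial trace is a restriction of $\Tr_{(1)}$, which we recover along the way, is due to Hoshino~\cite{Hoshino}.

\subsection{Elimination}

Row and column operations on $1-d$ are familiar from flow equivalence~\cite{Franks}, whose link with traces is developed in~\cite{Jeandel}. We need them for partial traces. Let $G$ be any strong symmetric monoidal functor from $\Vect$ to a partially traced category, and write $\tau^U(f)\simeq\Tr^{GU}(Gf)$. Put $\hat f=\smat{a&b\\c&d-1}$.

\begin{lemma}\label{lem:elim}
\begin{itemize}
\item[(a)] If $d$ is nilpotent, then $\tau^U(f)=G(f_*)$.
\item[(b)] Suppose that $\hat f'=\smat{1&t\\0&1+n}\hat f$ or $\hat f'=\hat f\smat{1&0\\t&1+n}$, where $n$ is nilpotent. Then $\tau^U(f')\simeq\tau^U(f)$ and $R(f')=R(f)$.
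\item[(c)] If $\delta=\delta(f)\ne0$, then $\tau^U(f)\simeq\tau^{\Bbbk}(f_*\oplus(1-\delta))$.
\item[(d)] If $r=r(f)>0$, then $\tau^U(f)\simeq\tau^{\Bbbk^r}(f')$ for some $f'=\smat{a'&b'\\c'&1}$ with $R(f')=R(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $d=0$, then $f=(\smat{a&b}\oplus1_U)(1_A\oplus\sigma_{U,U})(\smat{1\\c}\oplus1_U)$. So $\tau^U(f)=G(a+bc)$ by yanking, superposing and naturality. In general, write $U=U'\oplus U''$ with $U''$ a line in $\ker d$, and trace out $U''$ first. The $U'$-block of the result is the nilpotent map induced by $d$ on $U/U''$. The relation $R$ is unchanged, since we have only substituted for one unknown. Conclude by induction and Vanishing~II.

(b) For the row operation, consider
\[
\mat{a&b-t&t\\0&-n&1+n\\c&d&0}:A\oplus U\oplus U\to B\oplus U\oplus U.
\]
Both of its last two diagonal blocks are nilpotent. By (a), tracing out the second copy of $U$ gives $Gf'$. Exchanging the copies and tracing out the first one gives $Gf$. By Vanishing~II and dinaturality, $\tau^U(f')$ and $\tau^U(f)$ are both $\simeq$ to the trace over $U\oplus U$. Schur complements commute with transposition, so the transposed block matrix handles the column operation.

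The row operation replaces the equation $cx+(d-1)u=0$ by an equivalent one, and adds a multiple of its left-hand side to the output. The column operation is an invertible substitution for $u$. So $R$ is unchanged.

(c), (d) Elementary matrices have the form $1+n$ and generate $\mathrm{SL}(U)$. By (b) we may therefore bring $1-d$ to the form $\operatorname{diag}(\delta,1,\dots,1)$ in case (c), and to $\operatorname{diag}(0_r,1,\dots,1)$ in case (d). Using $t$, we then clear the columns of $b$ and the rows of $c$ that meet a nonzero diagonal entry. Finally we remove the coordinates corresponding to the displayed ones, where $d$ is now zero, by (a) and Vanishing~II. If $U=0$, then (c) is immediate from (a).
\end{proof}

\subsection{Two families of compact closed categories}

Let $N$ be a submonoid of the scalars of a compact closed category $\cD$. Identify parallel morphisms $f,g$ if $sf=tg$ for some $s,t\in N$. This is a congruence for composition and tensor. So the quotient $\cD/N$ is compact closed, and its trace is computed on representatives.

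We apply this to two categories. The first is the category $\sVect$ of finite dimensional super vector spaces with $\ot$, whose trace is the supertrace. The exterior algebra is a strong symmetric monoidal functor $\Lambda:\Vect\to\sVect$. (Morton and Turner~\cite{MT} use its matrix of minors in a similar way.) The second is the category $\Span$ of isomorphism classes of spans in $\Vect$, with tensor $\oplus$. Let $\ell$ be its scalar $0\leftarrow\Bbbk\to0$, and let $\Gamma:\Vect\to\Span$ send a map to its graph.

\begin{proposition}\label{prop:natural}
The functors
\[
\Lambda:\Vect\to\sVect/H\qquad\text{and}\qquad\Gamma:\Vect\to\Span/\{1,\ell^m,\ell^{2m},\dots\}
\]
are faithful and strong symmetric monoidal. They induce $\Tr_H$ and $\Tr_{(m)}$, respectively.
\end{proposition}
\begin{proof}
The map $\Lambda g$ is $1$ in degree $0$ and $g$ in degree $1$, so $\Lambda$ remains faithful modulo $H$. Apply Lemma~\ref{lem:elim} with $G=\Lambda:\Vect\to\sVect$. For $\lambda:\Bbbk\to\Bbbk$, the supertrace of $\Lambda\lambda$ is $1-\lambda$. If $\delta(f)\ne0$, part (c) and superposing give
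\[
\tau^U(f)=\delta(f)\,\Lambda(f_*).
\]
If $\delta(f)=0$, the component $\Lambda^0A\to\Lambda^0B$ of $\tau^U(f)$ is $\tau^U(d)$, by naturality. By part (d) this is the superdimension of $\Lambda(\Bbbk^{r(f)})$, which is $0$. Hence $\tau^U(f)$ is an $H$-multiple of $\Lambda g$ exactly when $\delta(f)\in H$ and $g=f_*$.

A span $A\leftarrow W\to B$ is determined up to isomorphism by the image $R$ and the nullity $n$ of $W\to A\oplus B$. Multiplication by $\ell$ adds $1$ to $n$. So the morphisms of the quotient are the pairs $(R,\,n\bmod m)$. The morphism $\Gamma g$ is the graph of $g$ with $n=0$, so $\Gamma$ is faithful. The trace of $\Gamma f$ has apex $\{(x,u):u=cx+du\}$. Its image is $R(f)$, and its nullity is $\dim(\ker(1-d)\cap\ker b)$. When $R(f)$ is a graph, $\ker(1-d)\subseteq\ker b$ and this nullity is $r(f)$. So the induced trace is $\Tr_{(m)}$.
\end{proof}

In particular, the Haghverdi--Scott trace comes from super vector spaces with maps taken up to nonzero scalars. The kernel-image trace comes from linear relations.

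\subsection{Classification}

\begin{theorem}\label{thm:vect}
The partial traces on $(\Vect,\oplus)$ are exactly the operations $\Tr_H$ for $H\le\Bbbk^\times$ and $\Tr_{(m)}$ for $m\ge1$, and these are pairwise distinct. Each is induced by one of the embeddings in Proposition~\ref{prop:natural}.
\end{theorem}
\begin{proof}
These operations are partial traces by Propositions~\ref{prop:natural} and~\ref{prop:induced}. They are distinguished by their domains on $1\times1$ matrices and on identity matrices.

Let $\Tr$ be any partial trace, and use Lemma~\ref{lem:elim} with $G$ the identity. Call $d:U\to U$ \emph{traceable} if $\Tr^U(d):0\to0$ is defined. For any $g:A\to B$, superposing and naturality show that
\begin{equation}\label{eq:loop}
\Tr^U(g\oplus d)\text{ is defined if and only if $d$ is traceable, and then it equals $g$.}
\end{equation}
By Vanishing~II it follows that, when $d'$ is traceable, $d\oplus d'$ is traceable if and only if $d$ is. Put
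\[
H=\{\delta\in\Bbbk^\times:1-\delta\text{ is traceable}\},\qquad N=\{r\ge0:1_{\Bbbk^r}\text{ is traceable}\}.
\]
Then $1\in H$ and $0\in N$. By part (c) of the lemma, $(1-\delta)\oplus(1-\delta')$ is traceable exactly when $1-\delta\delta'$ is. So for $\delta'\in H$ we have $\delta\delta'\in H$ if and only if $\delta\in H$, and $H$ is a subgroup. Similarly, for $r'\in N$ we have $r+r'\in N$ if and only if $r\in N$. Hence $N=m\mathbb N$ for some $m\ge0$. If $m\ge1$, then $(1-\delta)\oplus1_{\Bbbk^m}$ is traceable for every $\delta\ne0$ by part (d), and so $H=\Bbbk^\times$.

Now let $f$ be arbitrary. If $\delta(f)\ne0$, then part (c) and~\eqref{eq:loop} give $\Tr^U(f)\simeq\Tr_H(f)$. Otherwise part (d) reduces us to $f'=\smat{a'&b'\\c'&1}$, with traced object $\Bbbk^r$ and $r=r(f)>0$. The relation
\[
R(f')=\{(x,a'x+b'u):c'x=0\}
\]
is a graph exactly when $b'=0$ and $c'=0$. Suppose that $\Tr(f')=g$ is defined. For every $z:\Bbbk^r\to B$, superposing and naturality give
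\[
\Tr^{\Bbbk^r}\mat{z&a'&b'\\0&c'&1}=\mat{z&g}.
\]
The matrices for $z=0$ and $z=b'$ differ by a column operation as in part (b). Their traces are thus equal, and $b'=0$. The same argument with rows gives $c'=0$. In view of~\eqref{eq:loop}, $\Tr^U(f)$ is therefore defined exactly when $R(f)$ is a graph and $r(f)\in N$, and its value is then the map with that graph.

So $\Tr=\Tr_H$ if $m=0$, and $\Tr=\Tr_{(m)}$ if $m\ge1$.
\end{proof}

\section{Conclusions and future work}

We have shown that the axioms of Haghverdi and Scott describe exactly the behaviour of the diagonal sum on full monoidal subcategories of matrix models with orthogonality. For finite dimensional vector spaces with $\oplus$, the partial traces form two explicit families, governed by the determinant and by the nullity of $1-d$.

Our quantale depends on the category being represented, and Proposition~\ref{prop:superline} shows that the most familiar scalars cannot serve in general. It would be interesting to characterize the partially traced categories that can be represented over a prescribed semiring, such as $[0,\infty]$. We have also not attempted to extend Theorem~\ref{thm:vect} to infinite dimensional spaces or to other additive categories.

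\end{document}
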